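\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Growing markers and hypersmoothness of abelian group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Cotton's theorems that Borel actions of the sum of a countable abelian group and countably many lines and circles have hypersmooth orbit equivalence relations, and that those of second countable LCA groups have essentially hyperfinite ones. We cover the space by balls around marker points and enlarge a ball whenever the maps at larger scales separate the markers near it. The proof needs no reduction to free actions, no structure theory, and no earlier hyperfiniteness theorem. In particular it includes a proof of the Gao--Jackson theorem.
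\end{abstract}

\maketitle

\section{Introduction}

\emph{Borel reducibility} orders classification problems by asking whether the instances of one can be translated, in a Borel way, into instances of another. Near the bottom of this order are the relations $E_0$ and $E_1$ of eventual equality on $2^{\mathbb{N}}$ and on $\mathbb{R}^{\mathbb{N}}$. The Borel equivalence relations reducible to them are, respectively, the \emph{essentially hyperfinite} and the \emph{hypersmooth} ones. Both $E_0$ and $E_1$ come from translation actions of abelian groups, namely $\bigoplus_\omega\mathbb{Z}/2\mathbb{Z}$ and $\mathbb{R}^{<\omega}=\bigoplus_\omega\mathbb{R}$, and it is natural to ask whether groups of this kind can produce anything more complicated.

For countable groups this is part of Weiss's question on actions of amenable groups. Jackson, Kechris, and Louveau \cite{jkl} proved hyperfiniteness for finitely generated groups of polynomial growth. Dropping finite generation was much harder. Gao and Jackson \cite{gao_jackson} did so for abelian groups, and Schneider and Seward \cite{schneider_seward} for locally nilpotent groups. Among uncountable groups, Ding and Gao \cite{ding_gao} treated the non-archimedean locally compact abelian Polish groups, and Cotton \cite{cotton} then proved the following two theorems. Here LCA means locally compact, Hausdorff, and abelian.

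\begin{theorem}[Cotton]\label{sumtheorem}
Let $G$ be a standard Borel group which is Borel isomorphic, as a group, to the direct sum of a countable abelian group and countably many copies of $\mathbb{R}$ and $\mathbb{T}$. For every Borel action of $G$ on a standard Borel space, the orbit equivalence relation is Borel and hypersmooth.
\end{theorem}

\begin{theorem}[Cotton]\label{LCAtheorem}
Let $G$ be a second countable LCA group. For every Borel action of $G$ on a standard Borel space, the orbit equivalence relation is Borel and essentially hyperfinite.
\end{theorem}

The proof in \cite{cotton} reduces to actions of $\mathbb{R}^{<\omega}$, computes bases of the stabilizers in order to pass to free actions, and then adapts the long construction of orthogonal rectangular regions in \cite{gao_jackson}. For Theorem \ref{LCAtheorem} it also uses the structure theorem for LCA groups and the dichotomy of Kechris and Louveau \cite{kechris_louveau}.

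The shortest earlier proof of the Gao--Jackson theorem that we know of is due to Conley, Jackson, Marks, Seward, and Tucker-Drob. They develop Borel asymptotic dimension, use that theory to prove a theorem on increasing unions \cite[Theorem 7.3]{cjmst}, and check that polynomial growth gives finite dimension. Greb\'ik, Marks, Rozho\v{n}, and Shinko \cite{gmrs} have extended the union theorem to slowly growing dimension. These results concern relations with countable classes. They can be combined with the countable sections of \cite{lacunary} to obtain Theorem \ref{LCAtheorem}. Theorem \ref{sumtheorem} cannot be reached by passing to such a section, since $E_1$ is not reducible to any countable Borel equivalence relation \cite{kechris_louveau}.

We prove both theorems directly, quoting only the theorems of Luzin--Novikov and Becker--Kechris. The main step, Theorem \ref{growing}, takes about a page. It uses just the triangle inequality and a bound on the number of markers in a ball, with no rectangles, colorings, or dimension theory. The same page also gives the union theorem of \cite{cjmst} for decreasing metrics (Remark \ref{unionremark}).

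Several of its ingredients are borrowed. The triangular array of approximations, and the aim of letting only boundedly many of them cut a given small set, come from \cite{gao_jackson}. Working with a sequence of metrics in place of the group follows \cite{cjmst}. Assigning each point to the first ball containing it is the ball carving of theoretical computer science \cite{linial_saks}, versions of which were applied to hyperfiniteness by Bernshteyn and Yu \cite{bernshteyn_yu} and in \cite{gmrs}. What is new, to our knowledge, is the rule for the radii and the count which goes with it: a ball that is responsible for cutting a small set grows and swallows that set, so it is never responsible again.

Section \ref{prelimsection} fixes the terminology. In Section \ref{markersection} we construct marker sets for actions of LCA groups, and in Section \ref{growingsection} we show that such sets yield hypersmoothness. Theorems \ref{sumtheorem} and \ref{LCAtheorem} are deduced in Section \ref{mainsection}. Section \ref{remarksection} records two variations which are not needed for them.

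\section{Preliminaries}\label{prelimsection}

\subsection{Standard Borel Spaces}
A \emph{standard Borel space} is a set equipped with the Borel $\sigma$-algebra of a Polish topology. Any Polish space $X$ embeds topologically in $[0,1]^{\mathbb{N}}$ and so inherits the lexicographic order $<$. This linear order is an $F_\sigma$ subset of $X^2$. Every nonempty compact subset of $X$ has a least element, found by minimizing the coordinates one after another.

\begin{theorem}[Luzin--Novikov, {\cite[18.10]{kechris}}]\label{LN}
Let $X$ and $Y$ be standard Borel spaces, and let $P\subseteq X\times Y$ be Borel with every section $P_x$ countable. Then $P$ is a countable union of graphs of Borel functions defined on Borel subsets of $X$.
\end{theorem}

We apply this only when the sections are finite. It shows that quantifying over $P_x$ preserves Borelness, and that the least element of a nonempty $P_x$, in a Borel linear order, is a Borel function of $x$.

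\subsection{Equivalence Relations and Metrics}
Let $E$ and $F$ be equivalence relations on standard Borel spaces $X$ and $Y$. A \emph{Borel reduction} of $E$ to $F$ is a Borel map $f:X\to Y$ with $x\,E\,x'\Leftrightarrow f(x)\,F\,f(x')$. The relation $E$ is \emph{smooth} if it Borel reduces to equality on a standard Borel space, and \emph{hypersmooth} if it is the union of an increasing sequence of smooth equivalence relations. It is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes, and \emph{essentially hyperfinite} if it Borel reduces to a hyperfinite relation.

Our metrics may take the value $\infty$. Given a metric $\rho$, we write $B(x,r)=\{y:\rho(x,y)\leq r\}$, and we call a set \emph{$r$-discrete} if its distinct points are at distance greater than $r$.

\subsection{Group Actions}\label{actionsection}
The \emph{orbit equivalence relation} of an action is the relation whose classes are the orbits.

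\begin{theorem}[Becker--Kechris, {\cite[5.2.1]{becker_kechris}}]\label{BK}
Every Borel action of a Polish group on a standard Borel space $X$ is continuous for some Polish topology generating the Borel sets of $X$.
\end{theorem}

Suppose a second countable LCA group $H$ (which is Polish) acts on $X$ in a Borel way, and let $K$ be a compact symmetric neighborhood of $0$ in $H$. Write $mK$ for the $m$-fold sum $K+\dots+K$, with $0K=\{0\}$. Then
\[
\rho_K(x,y)=\min\{m\in\mathbb{N}:y\in(mK)\cdot x\},\qquad\min\emptyset=\infty,
\]
defines a metric on $X$. In a topology given by Theorem \ref{BK}, compactness of $mK$ implies that the balls $B(x,m)=(mK)\cdot x$ are compact and that $\{(x,y):\rho_K(x,y)\leq m\}$ is closed. In particular $\rho_K$ is Borel.

\section{Marker sets for actions of LCA groups}\label{markersection}

An \emph{$(r,C)$-marker set} for a metric on $X$ is a Borel set $M\subseteq X$ such that, for all $x\in X$,
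\[
M\cap B(x,2r)\neq\emptyset\qquad\text{and}\qquad|M\cap B(x,7r)|\leq C.
\]
Throughout this section $H$, $K$, $X$, and $\rho=\rho_K$ are as in Section \ref{actionsection}. We construct $(r,C)$-marker sets with $C$ independent of $r$.

\subsection{A Packing Bound}
The first lemma is a form of the classical argument that compactly generated abelian groups have polynomial growth.

\begin{lemma}\label{packing}
There is a constant $C$ such that, for every integer $r\geq4$, an $r$-discrete set has at most $C$ points in any ball $B(x,7r)$.
\end{lemma}

\begin{proof}
By compactness there are $a_1,\dots,a_d\in2K$ with $2K\subseteq\bigcup_i(a_i+K)$. By induction on $m\geq1$, each element of $mK$ has the form $u+\sum_it_ia_i$ with $u\in K$, $t_i\in\mathbb{N}$, and $\sum_it_i=m-1$. For each $y\in B(x,7r)$, choose an expression $y=(u+\sum_it_ia_i)\cdot x$ with $u\in K$ and $0\leq t_i<7r$, and give $y$ the label
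\[
(\lfloor4dt_i/r\rfloor)_{i\leq d}\in\{0,\dots,28d-1\}^d.
\]
If $y$ and $y'$ have the same label, then their coefficients satisfy $|t_i-t_i'|<r/(4d)$, so
\[
\rho(y,y')\leq2+2\sum_i|t_i-t_i'|\leq2+r/2\leq r.
\]
Hence $C=(28d)^d$ works.
\end{proof}

\subsection{Constructing the Marker Sets}
Sets like those in the next lemma are known to exist, by Kechris's theorem on lacunary sections \cite{lacunary} and its cocompact refinement (see \cite{slutsky} or \cite{cotton}). We include a direct proof. The idea of selecting points from small pieces of orbits goes back to Forrest \cite{forrest} and is also used in \cite{lacunary}.

\begin{lemma}\label{markers}
With $C$ as in Lemma \ref{packing}, there is an $r$-discrete $(r,C)$-marker set for every integer $r\geq4$.
\end{lemma}

\begin{proof}
Fix a topology on $X$ as in Theorem \ref{BK} and a lexicographic order $<$ for it. Let $V_0,V_1,\dots$ be the closures of the sets in a countable base, and put
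\[
Y_j=\{y\in V_j:y=\min(V_j\cap B(y,r))\}.
\]
Each $Y_j$ is $r$-discrete, since two of its points within distance $r$ are each at most the other. It is also Borel. Indeed, $V_j\setminus Y_j$ is the projection of the $F_\sigma$ set
\[
\{(g,y)\in rK\times V_j:g\cdot y\in V_j\text{ and }g\cdot y<y\}
\]
along the compact factor $rK$, and so is $F_\sigma$.

Next, every $x\in X$ is within distance $1$ of some $Y_j$. To see this, let $S$ be the stabilizer of $x$ and $U$ the interior of $K$. As $U+S$ is open and contains $S$, the set $\bigl((r+1)K\setminus(U+S)\bigr)\cdot x$ is compact and omits $x$. Choose $V_j$ containing $x$ and disjoint from this set, so that $V_j\cap B(x,r+1)\subseteq B(x,1)$. Let $y$ be the least point of the compact set $V_j\cap B(x,r+1)$. Then $\rho(x,y)\leq1$, so $B(y,r)\subseteq B(x,r+1)$, and therefore $y\in Y_j$.

Finally, let $Z_0=\emptyset$ and $Z_{j+1}=Z_j\cup\{y\in Y_j:Z_j\cap B(y,r)=\emptyset\}$. Inductively each $Z_j$ is $r$-discrete and Borel, the latter by Theorem \ref{LN}, since Lemma \ref{packing} makes the sets $Z_j\cap B(y,r)$ finite. Thus $M=\bigcup_jZ_j$ is Borel and $r$-discrete. Each point of $\bigcup_jY_j$ is within $r$ of a point of $M$, so each point of $X$ is within $r+1\leq2r$ of one. Lemma \ref{packing} gives $|M\cap B(x,7r)|\leq C$.
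\end{proof}

\section{Hypersmoothness from marker sets}\label{growingsection}

No group or topology appears in this section. We say that a map \emph{cuts} a set if it is not constant on that set.

\begin{theorem}\label{growing}
Let $\rho_1\geq\rho_2\geq\cdots$ be Borel metrics on a standard Borel space $X$. Suppose that for each $k$ there is $C_k\in\mathbb{N}$ such that $\rho_k$ has $(r,C_k)$-marker sets for arbitrarily large $r$. Then
\[
E=\{(x,y):\rho_k(x,y)<\infty\text{ for some }k\}
\]
is the union of smooth equivalence relations $F_1\subseteq F_2\subseteq\cdots$, where every $F_m$-class has finite $\rho_m$-diameter. In particular, $E$ is Borel and hypersmooth.
\end{theorem}

\begin{proof}
Fix a Borel linear order on $X$, and write $B_k$ for $\rho_k$-balls. Starting from $r_0=1$, choose for $k\geq1$
\begin{equation}\label{scales}
s_k=14r_{k-1},\qquad r_k\geq(C_{k+1}+1)s_k,
\end{equation}
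and an $(r_k,C_k)$-marker set $M_k$ for $\rho_k$. Call a set \emph{$k$-small} if its $\rho_k$-diameter is at most $s_k$. For $z\in M_k$, the set of nearby markers
\[
N_k(z)=M_k\cap B_k(z,7r_k)
\]
is finite, and it is $(k+1)$-small because $\rho_{k+1}\leq\rho_k$.

\smallskip
\noindent\emph{The construction.}
We proceed in stages $n=1,2,\dots$. At stage $n$, for each $1\leq k\leq n$, every $z\in M_k$ has a radius $R_k^n(z)$ satisfying
\begin{equation}\label{bound}
2r_k\leq R_k^n(z)\leq3r_k.
\end{equation}
The markers in $M_k$ enter at stage $k$, with $R_k^k(z)=2r_k$. Let $D_k^n(z)=B_k(z,R_k^n(z))$, and define
\[
p_k^n(x)=\min\{z\in M_k:x\in D_k^n(z)\},\qquad
f_k^n=p_n^n\circ\dots\circ p_{k+1}^n\circ p_k^n.
\]
By \eqref{bound}, the minimum is taken over a finite nonempty set. Let $f_{n+1}^n$ be the identity, so that $f_k^n=f_{k+1}^n\circ p_k^n$ for all $k\leq n$. The radii for the next stage are
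\begin{equation}\label{rule}
R_k^{n+1}(z)=
\begin{cases}
R_k^n(z)+s_k&\text{if $f_{k+1}^n$ cuts $N_k(z)$,}\\
R_k^n(z)&\text{otherwise.}
\end{cases}
\end{equation}
All these functions are Borel by Theorem \ref{LN}. The following claim will show both that \eqref{bound} is preserved and that the construction succeeds.

\begin{claim}
Suppose \eqref{bound} holds at stages $1,\dots,n$. If $k\geq1$ and $A\subseteq X$ is $k$-small, then there are at most $C_k$ stages $m$ with $k\leq m\leq n$ such that $f_k^m$ cuts $A$.
\end{claim}

We may assume that $A$ contains a point $a$. If $z\in M_k$ and $D_k^m(z)$ meets $A$, then $\rho_k(a,z)\leq s_k+3r_k\leq4r_k$. So $z$ belongs to $M_k\cap B_k(a,4r_k)$, a set with at most $C_k$ elements which does not depend on $m$. For each stage $m$ at which $f_k^m$ cuts $A$, let $z_m$ be the least $z\in M_k$ such that $D_k^m(z)$ meets $A$. It suffices to show that the $z_m$ are distinct.

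First,
\begin{equation}\label{notinside}
A\not\subseteq D_k^m(z_m),
\end{equation}
since otherwise $p_k^m$ would send all of $A$ to $z_m$, and $f_k^m$ would not cut $A$. Second, for every $x\in A$ we have $\rho_k(z_m,p_k^m(x))\leq3r_k+s_k+3r_k\leq7r_k$, so $p_k^m(A)\subseteq N_k(z_m)$. As $f_{k+1}^m\circ p_k^m$ cuts $A$, the map $f_{k+1}^m$ cuts $N_k(z_m)$. By \eqref{rule}, the ball around $z_m$, which already meets $A$, now grows by $s_k$. Radii never decrease, so $A\subseteq D_k^l(z_m)$ at every later stage $l\leq n$. If $f_k^l$ also cuts $A$, then \eqref{notinside} at stage $l$ gives $z_l\neq z_m$. This proves the claim.

\smallskip
\noindent\emph{The radii stay bounded.}
Suppose \eqref{bound} holds through stage $n$, and let $k\leq n$ and $z\in M_k$. Apply the claim to the $(k+1)$-small set $N_k(z)$. It shows that the radius of $z$ is increased after at most $C_{k+1}$ of the stages $k+1,\dots,n$. Allowing one more increase after stage $k$, and using \eqref{scales}, we get
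\[
R_k^{n+1}(z)\leq2r_k+(C_{k+1}+1)s_k\leq3r_k.
\]
So \eqref{bound} holds at stage $n+1$. By induction the construction continues through all stages, and the claim applies for every $n$.

\smallskip
\noindent\emph{The smooth relations.}
Define
\[
x\,F_m\,y\iff f_1^n(x)=f_1^n(y)\text{ for all }n\geq m.
\]
These relations increase with $m$, and the Borel map $x\mapsto(f_1^n(x))_{n\geq m}$ shows that $F_m$ is smooth. Since the metrics decrease and $r_j\geq2r_{j-1}$, for $1\leq j\leq n$ we have
\begin{equation}\label{move}
\rho_j\bigl(x,(p_j^n\circ\dots\circ p_1^n)(x)\bigr)\leq3(r_1+\dots+r_j)\leq6r_j.
\end{equation}
Taking $j=n=m$ shows that each $F_m$-class has $\rho_m$-diameter at most $12r_m$. In particular $F_m\subseteq E$.

Conversely, suppose $x\,E\,y$, and take $k\geq2$ so large that $\rho_k(x,y)\leq r_{k-1}$. The ball $A=B_k(x,7r_{k-1})$ is $k$-small. For every $n\geq k$, the map $p_{k-1}^n\circ\dots\circ p_1^n$ sends both $x$ and $y$ into $A$, by \eqref{move}. Hence $f_1^n(x)=f_1^n(y)$ unless $f_k^n$ cuts $A$, and by the claim this happens for at most $C_k$ values of $n\geq k$. Thus $x\,F_m\,y$ for some $m$.
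\end{proof}

\section{Proof of the Main Theorems}\label{mainsection}

In both proofs, $X$ is the space on which $G$ acts and $E$ is the orbit equivalence relation.

\subsection*{Proof of Theorem \ref{sumtheorem}}
We may take $G=\Gamma\oplus\bigoplus_{i\geq1}H_i$, where $\Gamma$ is a countable discrete abelian group and each $H_i$ is $\mathbb{R}$, $\mathbb{T}$, or trivial. Write $\Gamma$ as an increasing union of finite symmetric sets $Q_k$ containing $0$. Let $L_i=[-1,1]$ if $H_i=\mathbb{R}$, and let $L_i=H_i$ otherwise. The subgroup $G_k=\Gamma\oplus H_1\oplus\dots\oplus H_k$ is a second countable LCA group, its action on $X$ is Borel, and
\[
K_k=Q_k\times L_1\times\dots\times L_k
\]
is a compact symmetric neighborhood of $0$ in $G_k$. As subsets of $G$ the $K_k$ increase, and their union generates $G$. So the Borel metrics $\rho_k=\rho_{K_k}$ decrease, and $x\,E\,y$ holds exactly when some $\rho_k(x,y)$ is finite. Lemma \ref{markers}, applied to each $G_k$, supplies the marker sets required by Theorem \ref{growing}. Hence $E$ is Borel and hypersmooth.\qed

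\subsection*{Proof of Theorem \ref{LCAtheorem}}
Write $G$ as the union of compact symmetric neighborhoods $K_1\subseteq K_2\subseteq\cdots$ of $0$, and let $\rho_k=\rho_{K_k}$. As before, Lemma \ref{markers} and Theorem \ref{growing} express $E$ as an increasing union of Borel equivalence relations $F_m$ whose classes have finite $\rho_m$-diameter. Let $M$ be the marker set for $\rho_1$ given by Lemma \ref{markers} with $r=4$. The map $x\mapsto\min(M\cap B_1(x,8))$ is a Borel reduction of $E$ to $E\upharpoonright M$.

The $F_m$-class of a point $x$ lies in $L\cdot x$ for some compact $L\subseteq G$. Cover $L$ by finitely many translates $g+K_1$. Each set $(g+K_1)\cdot x$ has $\rho_1$-diameter at most $2$, and so contains at most one point of the $4$-discrete set $M$. Therefore every $F_m\upharpoonright M$ has finite classes, and $E\upharpoonright M$ is hyperfinite.\qed

\section{Related Results on Unions and Polynomial Growth}\label{remarksection}

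\begin{remark}\label{unionremark}
Let $\rho_1\geq\rho_2\geq\cdots$ be Borel metrics with finite balls, each of finite Borel asymptotic dimension. This means that there are constants $C_k$ such that, for every $t$, some Borel equivalence relation has classes of uniformly bounded $\rho_k$-diameter, with at most $C_k$ of them meeting any ball $B_k(x,t)$. By \cite[Theorem 7.3]{cjmst}, the relation $E$ defined in Theorem \ref{growing} is then hyperfinite. Our argument proves this with the following changes.

Take such an equivalence relation for $t=(C_{k+1}+2)s_k$, let $r_k\geq t$ bound the diameters of its classes, and let $M_k$ consist of their least points. Let $D_k^n(z)$ be the set of points within $R_k^n(z)-2r_k$ of the class of $z$. These sets cover $X$. Carry the sharper bound $R_k^n(z)\leq2r_k+(C_{k+1}+1)s_k$, which the proof already provides, through the induction. Then $D_k^n(z)\subseteq B_k(z,3r_k)$. In the claim, if $D_k^m(z)$ meets $A$ then the class of $z$ meets $B_k(a,t)$, which again leaves at most $C_k$ possibilities for $z$. The rest of the proof is unchanged, and the $F_m$ have finite classes because balls are finite.
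\end{remark}

\begin{remark}
Commutativity was needed only for Lemma \ref{packing}, and a volume argument as in \cite{jkl} can replace it. Let $K$ be a compact symmetric neighborhood of the identity in a locally compact Polish group with right Haar measure $\mu$, and suppose $\mu(K^m)=O(m^d)$ for an integer $d\geq1$. Then $\mu(K^{15u})\leq16^d\mu(K^u)$ for infinitely many $u$, since otherwise iteration would contradict the growth bound. For such a $u$ put $r=2u$. If the points $g_i\cdot x$, with $g_i\in K^{7r}$, are pairwise more than $r$ apart, then the sets $K^ug_i$ are disjoint subsets of $K^{15u}$, so there are at most $16^d$ of them. Thus Lemmas \ref{packing} and \ref{markers} hold for arbitrarily large $r$, which is all that Theorem \ref{growing} asks. Consequently Theorem \ref{LCAtheorem} holds for every locally compact Polish group in which each such $K$ has polynomial growth, with degree allowed to depend on $K$.
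\end{remark}

\begin{thebibliography}{99}

\bibitem{jkl}
S.~Jackson, A.~S.~Kechris, and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem{gao_jackson}
S.~Gao and S.~Jackson, \emph{Countable abelian group actions and hyperfinite equivalence relations}, Invent. Math. \textbf{201} (2015), 309--383.

\bibitem{schneider_seward}
S.~Schneider and B.~Seward, \emph{Locally nilpotent groups and hyperfinite equivalence relations}, Math. Res. Lett. \textbf{31} (2024).

\bibitem{ding_gao}
L.~Ding and S.~Gao, \emph{Non-archimedean abelian Polish groups and their actions}, Adv. Math. \textbf{307} (2017), 312--343.

\bibitem{cotton}
M.~R.~Cotton, \emph{Abelian group actions and hypersmooth equivalence relations}, arXiv:1910.08621.

\bibitem{kechris_louveau}
A.~S.~Kechris and A.~Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

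\bibitem{cjmst}
C.~T.~Conley, S.~C.~Jackson, A.~S.~Marks, B.~M.~Seward, and R.~D.~Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. \textbf{172} (2023), 3175--3226.

\bibitem{gmrs}
J.~Greb\'ik, A.~S.~Marks, V.~Rozho\v{n}, and F.~Shinko, \emph{Borel dimension growth and hyperfiniteness}, arXiv:2608.22565.

\bibitem{lacunary}
A.~S.~Kechris, \emph{Countable sections for locally compact group actions}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 283--295.

\bibitem{linial_saks}
N.~Linial and M.~Saks, \emph{Low diameter graph decompositions}, Combinatorica \textbf{13} (1993), 441--454.

\bibitem{bernshteyn_yu}
A.~Bernshteyn and J.~Yu, \emph{Large-scale geometry of Borel graphs of polynomial growth}, arXiv:2302.04727.

\bibitem{kechris}
A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

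\bibitem{becker_kechris}
H.~Becker and A.~S.~Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, London Math. Soc. Lecture Note Series 232, Cambridge University Press, 1996.

\bibitem{slutsky}
K.~Slutsky, \emph{Lebesgue orbit equivalence of multidimensional Borel flows: a picturebook of tilings}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1966--1996.

\bibitem{forrest}
P.~Forrest, \emph{On the virtual groups defined by ergodic actions of $\mathbb{R}^n$ and $\mathbb{Z}^n$}, Adv. Math. \textbf{14} (1974), 271--308.

\end{thebibliography}

\end{document}
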